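\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,booktabs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}

\title{Optimal Online Bipartite Matching Beyond Degree 2:\\ Forests and Graphs Without Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhangale, Chakraborty and Harsha showed that the optimal randomized competitive ratio for online bipartite matching with online degree at most $2$ is $\eta\approx0.717772$. We extend their theorem to all degrees, provided that online vertices of degree at least $3$ avoid short cycles. For online degree at most $d$, the optimal ratio converges, as the permitted cycle length grows, to a constant $\eta_d$ given by an explicit recursion. Here $\eta_2=\eta$ and $\eta_3\approx0.68422$. If these vertices lie on no cycle, the optimal ratio is exactly $19/27$, with no bound on the degrees. In particular, $19/27$ is the optimal ratio on forests.

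Some condition on cycles is necessary. For every $d\ge3$, the optimal ratio on arbitrary graphs is strictly below $\eta_d$, which is in turn strictly below the fractional ratio $1-(1-1/d)^d$. The gap to the fractional ratio is $\Theta(d^{-5/3})$ without short cycles and $\Theta(1/d)$ with them.
\end{abstract}

\section{Introduction}

In online bipartite matching we are given the offline side $L$ of a bipartite graph $G=(L,R,E)$. The vertices of $R$ are revealed one at a time, together with their edges. Each must at once be matched to an unmatched neighbor or be left unmatched for good. The graph and the arrival order are fixed in advance. A randomized algorithm is $c$-competitive if the expected size of its matching is always at least $c$ times the size of a maximum matching. Karp, Vazirani and Vazirani~\cite{KVV} proved that the best ratio is $1-1/e$. The answer is the same for fractional algorithms, which may split an online vertex among its neighbors.

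\medskip\noindent\textbf{Bounded degree graphs.} Let $\cI(d)$ and $\cF(d)$ be the optimal randomized integral and fractional ratios when the online degrees are at most $d$. Buchbinder, Jain and Naor~\cite{BJN} gave a fractional algorithm, and Azar, Cohen and Roytman~\cite{ACR} a matching impossibility result, which together show that
\[
\cF(d)=1-(1-1/d)^d .
\]
Bhangale, Chakraborty and Harsha~\cite{BCH} proved that $\cI(2)=\eta:=1-\sum_{t\ge1}2^{-(2^t+t-1)}$, which is smaller than $\cF(2)=3/4$. They asked what happens for $d\ge3$, and conjectured that $\cI(d)\neq\cF(d)$ for all $d\ge2$. Xu~\cite{Xu} has since shown that \textsc{Ranking} also attains $\eta$ for $d=2$, and that its ratio for large $d$ is at least $1-1/e+(1-o(1))/(ed^2)$. For $d\geq 3$ we know of no published impossibility result stronger than $\cI(d)\le\cF(d)$.

Call an online vertex \emph{heavy} if its degree is at least $3$. Let $g(G)$ be the length of a shortest cycle through a heavy vertex, with $g(G)=\infty$ if there is none. Forests have $g(G)=\infty$, and so do all graphs of online degree at most $2$. Put
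\[
T_k(q):=q-\frac{1-(1-q)^k}{k},
\]
and let $\psi_d$ be the unique bounded function on $[0,1]$ with
\begin{equation}\label{eq:psi}
\psi_d(q)=\max_{1\le k\le d}\ \frac{T_k(q)+(k-1)\,\psi_d(T_k(q))}{k}.
\end{equation}
Define $\eta_d:=1-\psi_d(1)$.

\begin{theorem}[Bounded Degree]\label{thm:bounded}
Let $d\ge2$ and $g\ge4$ be integers. On graphs with online degree at most $d$ and $g(G)\ge g$, there is a randomized integral algorithm with competitive ratio $\eta_d-10/g$, and no algorithm has a ratio better than $\eta_d$. On those with $g(G)=\infty$, Algorithm~\ref{alg} is $\eta_d$-competitive.
\end{theorem}

For $d=2$ the condition on cycles is empty and $\eta_2=\eta$, so this case is the main theorem of~\cite{BCH}. When heavy vertices lie on no cycle, the degree bound can be dropped at a small cost.

\begin{theorem}[Unbounded Degree]\label{thm:forest}
On graphs with $g(G)=\infty$ and arbitrary degrees, Algorithm~\ref{alg} has competitive ratio $19/27\approx0.703704$. No algorithm has a better ratio, even on trees of maximum degree $3$.
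\end{theorem}

Forests have been studied in other arrival models~\cite{BST,BGPZ}. Under edge arrivals, and when all vertices arrive online, their optimal ratio is $4/7$~\cite{BGPZ}. Our last theorem shows that Theorem~\ref{thm:bounded} needs a condition on cycles for every $d\ge3$. It also implies the conjecture of~\cite{BCH}.

\begin{theorem}[Separations]\label{thm:sep}
For every $d\ge3$ we have $\cI(d)<\eta_d<\cF(d)$. As $d\to\infty$,
\[
\cF(d)-\eta_d=\Theta(d^{-5/3})\qquad\text{and}\qquad
\cF(d)-\cI(d)\ge\frac{3\ln(3/2)-1-o(1)}{2ed}.
\]
\end{theorem}

Since $\cI(d)\ge1-1/e$, it follows that $\cF(d)-\cI(d)=\Theta(1/d)$. We do not determine $\cI(d)$ itself for $d\ge3$.

\subsection{Brief overview}

Section~\ref{sec:prelim} collects facts about the recursion and the primal-dual method, and Section~\ref{sec:tech} describes the ideas. Section~\ref{sec:int} proves Theorems~\ref{thm:bounded} and~\ref{thm:forest}, and Section~\ref{sec:frac} proves Theorem~\ref{thm:sep}. As in~\cite{BCH}, a \emph{lower bound} is an impossibility result and an \emph{upper bound} is a guarantee for an algorithm.

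\section{Preliminaries}\label{sec:prelim}

We write $i$ for offline vertices, $j$ for online vertices, and $N(j)$ for the neighborhood of $j$. If $X$ is binomial with parameters $k$ and $q$, then
\[
T_k(q)=\frac{\E(X-1)_+}{k}=\int_0^q\bigl(1-(1-x)^{k-1}\bigr)\,dx .
\]
So $T_k$ is convex, nondecreasing and $1$-Lipschitz. It is nondecreasing in $k$, and $T_k(q)\le(1-1/k)q$. The Bonferroni inequalities give
\begin{equation}\label{eq:bonf}
\binom k2q^2-\binom k3q^3\le kT_k(q)\le\binom k2q^2 .
\end{equation}

\begin{lemma}\label{lem:psi}
Equation~\eqref{eq:psi} has a unique bounded solution. It is convex, nondecreasing and $1$-Lipschitz, and $\psi_d(0)=0$. If a bounded function $h$ satisfies $kh(q)\ge T_k(q)+(k-1)h(T_k(q))$ for all $q$ and all $k\le d$, then $\psi_d\le h$.
\end{lemma}
\begin{proof}
The right side of~\eqref{eq:psi} defines an order-preserving operator that contracts the supremum distance by a factor $1-1/d$. It maps the closed set of functions with the listed properties into itself. For the last statement, iterate the operator starting from $h$.
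\end{proof}

To a sequence $k_1,k_2,\ldots\in\{2,\dots,d\}$ we associate
\[
p_0=1,\qquad p_t=T_{k_t}(p_{t-1}),\qquad w_t=\prod_{s\le t}\Bigl(1-\frac1{k_s}\Bigr),\qquad
\sigma_r=\sum_{t=1}^r\frac{w_{t-1}\,p_t}{k_t}.
\]
Then $p_t>0$ and $p_t\to0$. Unrolling~\eqref{eq:psi} gives
\begin{equation}\label{eq:unroll}
\psi_d(1)\ge\sigma_r+w_r\psi_d(p_r).
\end{equation}
Equality holds for an \emph{optimal sequence}, in which each $k_t$ attains the maximum at $p_{t-1}$. (The choice $k=1$ is never optimal at a positive argument.) For the constant sequence $k_t=d$, induction on $r$ gives
\begin{equation}\label{eq:const}
p_r\ge1-\frac rd,\qquad
\sigma_r\ge\sum_{t=1}^r\frac{w_{t-1}}d\Bigl(1-\frac td\Bigr)=\frac{r\,w_r}{d}.
\end{equation}

For $d=2$ we have $p_t=2^{1-2^t}$, so $\eta_2=\eta$. For $d=3$, the function $q^2/3$ satisfies the condition of Lemma~\ref{lem:psi}, so $q^2/4\le\psi_3(q)\le q^2/3$. The term $k=3$ of~\eqref{eq:psi} therefore exceeds the term $k=2$ by at least $q^2(\frac1{12}-\frac q9+\frac{7q^2}{216})\ge0$. Hence
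\[
\eta_3=1-\frac13\sum_{t\ge1}\Bigl(\frac23\Bigr)^{t-1}p_t\approx0.68422,
\qquad\text{where } p_t=p_{t-1}^2-p_{t-1}^3/3 .
\]

\subsection{Primal and Dual programs for bipartite matching}

The primal program maximizes $\sum_{(i,j)\in E}x_{i,j}$ over nonnegative $x$ with total weight at most $1$ at each vertex. Its dual minimizes $\sum_i\alpha_i+\sum_j\beta_j$ over nonnegative $\alpha,\beta$ with $\alpha_i+\beta_j\ge1$ on each edge. We use weak duality in the following form.

\begin{claim}\label{cl:duality}
Let $M$ be a matching. If $\alpha,\beta\ge0$ and $\alpha_i+\beta_j\ge\gamma$ for all $(i,j)\in M$, then $\sum_i\alpha_i+\sum_j\beta_j\ge\gamma|M|$.
\end{claim}
\begin{proof}
Add the constraints of the edges of $M$. Each variable occurs at most once.
\end{proof}

\section{Techniques}\label{sec:tech}

The algorithm keeps an upper bound $q_i$ on the probability that $i$ is unmatched. At each arrival it makes the largest bound in the neighborhood as small as independence of the neighbors permits. The dual variables are read off from $\psi_d$. Because $\psi_d$ is convex, the worst arrival is one whose relevant neighbors have equal bounds, and that case is~\eqref{eq:psi}. This argument replaces the case analysis in~\cite{BCH}.

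On a forest we can do better. After rooting it, an online vertex that uses $k$ neighbors has at least $k-1$ children among them, and it can borrow a fixed amount from each. Borrowing $1/18$ leads to the ratio $19/27$.

Several ingredients come from earlier work. Our phase construction generalizes the one in~\cite{BCH}. Negative dependence for vertices of degree $2$ is used in~\cite{Gao,BNW,BCH}, and its failure for three-way choices was shown in~\cite{Gao}. Dual solutions that exploit the structure of a forest appear in~\cite{BST,BGPZ}. In Section~\ref{sec:frac} we exploit binomial fluctuations inside a block, as Cohen and Wajc~\cite{CW} did for regular graphs. Our block is the triangular graph of~\cite{KVV}. Feige~\cite{Feige} computed its second-order term when all vertices start unmatched.

\section{Randomized Integral Matching}\label{sec:int}

\subsection{Lower Bound}\label{sec:lb}

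By Yao's principle, it suffices to analyze a deterministic algorithm on a random graph. To \emph{retire} an offline vertex means to give it no further edges.

\begin{theorem}\label{thm:lbtree}
No algorithm has a ratio better than $19/27$ on trees of maximum degree $3$.
\end{theorem}
\begin{proof}
Split $3m$ offline vertices into $m$ triples, and present one online vertex adjacent to each triple. Next, label the members of triple $t$ as $a_t,b_t,c_t$ in a uniformly random order, independently for each $t$, and retire $c_t$. For each $t<m$, present an online vertex adjacent to $b_t$ and $a_{t+1}$, and then retire one of the two at random. Finally, give each remaining offline vertex an online neighbor of degree $1$. The result is a tree of maximum degree $3$ with a perfect matching.

After the first $m$ arrivals, each triple has at least two unmatched members. So $c_t$ stays unmatched with probability at least $2/3$. Also, $b_t$ and $a_{t+1}$ are both unmatched at that time with probability at least $4/9$. The one that is retired therefore stays unmatched with probability at least $2/9$. The expected matching size is at most $3m-\frac23m-\frac29(m-1)=\frac{19}{27}\cdot3m+\frac29$. Let $m\to\infty$.
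\end{proof}

\noindent\textbf{The phase construction.} Fix $k_1,\dots,k_r$, and take $n$ offline vertices, where $n$ is a large multiple of $d\prod_tk_t$. In phase $t$, partition the unretired vertices uniformly at random into groups of size $k_t$, and present one online vertex adjacent to each group. At the end of the phase, retire a uniformly random member of each group. Thus $nw_{t-1}/k_t$ vertices retire in phase $t$, and $nw_t$ remain.

For the analysis, all offline vertices start out \emph{marked}. Whenever a presented group contains a marked vertex, exactly one of its vertices loses its mark. This is the vertex matched by the algorithm if that vertex is marked, and the first marked vertex otherwise. Marked vertices are always unmatched.

\begin{claim}\label{cl:phases}
As $n\to\infty$, the marked fraction of the vertices retired in phase $t$ converges in probability to $p_t$. So does the marked fraction of those that remain.
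\end{claim}
\begin{proof}
Condition on the past, and suppose that a fraction $p$ of the $m=nw_{t-1}$ vertices is marked at the start of the phase. A group with $X$ marks keeps $(X-1)_+$ of them. Each $X$ is hypergeometric, and bounded functions of different groups have covariance $O(1/n)$. So the number of marks kept has mean $mT_{k_t}(p)+O(1)$ and variance $O(n)$. Given these marks, the groups choose their retired vertices independently, and each vertex retires with probability $1/k_t$. Chebyshev's inequality and induction on $t$ finish the proof.
\end{proof}

\begin{theorem}\label{thm:lbgirth}
For every finite $g$, no algorithm has a ratio better than $\eta_d$ on graphs of online degree at most $d$ and girth at least $g$.
\end{theorem}
\begin{proof}
Run $r$ phases of an optimal sequence, and then give each remaining vertex an online neighbor of degree $1$. Omit any online vertex that would close a cycle shorter than $g$, but update marks and retire vertices as before.

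All degrees are bounded independently of $n$. Draw the groups of a phase one at a time. When $m'$ vertices are still ungrouped, the next group contains two vertices within distance $g$ with probability $O(1/m')$. So $O(\log n)$ online vertices are omitted in expectation, and the expected optimum is $n-o(n)$. By Claim~\ref{cl:phases}, the algorithm matches at most $n(1-\sigma_r)+o(n)$ vertices in expectation. Finally, $\sigma_r\to\psi_d(1)$ by the equality case of~\eqref{eq:unroll}.
\end{proof}

\subsection{Upper Bound}\label{sec:ub}

The algorithm keeps numbers $q_i$, initially $1$. They depend only on the graph seen so far, and not on the random choices. For $A\subseteq L$, write $q(A)=\sum_{i\in A}q_i$ and $f(A)=1-\prod_{i\in A}(1-q_i)$. For an ordering $\pi$ of a neighborhood, write
\[
x^\pi_i=q_i\prod_{i'\text{ before }i\text{ in }\pi}(1-q_{i'}).
\]
An online vertex with no neighbors is ignored and is given $\ell_j=0$.

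\begin{algorithm}[H]
\caption{Leveling Algorithm, on arrival of $j$}\label{alg}
\begin{algorithmic}[1]
\State $\ell_j\gets\max_{\emptyset\ne A\subseteq N(j)}\bigl(q(A)-f(A)\bigr)/|A|$.
\State With fresh randomness, draw an ordering $\pi$ of $N(j)$ from a distribution satisfying $\E x^\pi_i\ge(q_i-\ell_j)_+$ for all $i\in N(j)$.
\State Match $j$ to its first unmatched neighbor in $\pi$, if there is one.
\State $q_i\gets\min(q_i,\ell_j)$ for all $i\in N(j)$.
\end{algorithmic}
\end{algorithm}

If $j$ has degree $1$, then $\ell_j=0$. If $N(j)=\{u,v\}$, then $\ell_j=q_uq_v/2$, and we use the uniform ordering. So on graphs of online degree at most $2$ this is the \textsc{Half-Half} algorithm analyzed in~\cite{BCH}.

\begin{claim}
The distribution required in line 2 exists.
\end{claim}
\begin{proof}
This is Edmonds' greedy argument~\cite{Edmonds}. Let $x_i=(q_i-\ell_j)_+$. For $A\subseteq N(j)$, let $A^+=\{i\in A:q_i>\ell_j\}$. Then $\sum_{i\in A}x_i=q(A^+)-\ell_j|A^+|\le f(A^+)\le f(A)$.

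Take any nonnegative weights $y_i$. Let $\pi$ list the neighbors as $1,\dots,m$ with $y_1\ge\dots\ge y_m$, and put $y_{m+1}=0$. Then
\[
\sum_iy_ix_i^\pi=\sum_{r=1}^m(y_r-y_{r+1})f(\{1,\dots,r\})\ge\sum_iy_ix_i .
\]
By the minimax theorem, some convex combination of the vectors $x^\pi$ dominates $x$.
\end{proof}

\subsubsection{Analysis of the leveling algorithm}

\noindent\textbf{Updating the Primal variables.} We take $P=\sum_i(1-q_i)$ as the primal value. To show that it is at most the expected matching size, we need the following lemma.

\begin{lemma}\label{lem:indep}
Let $g(G)=\infty$. Suppose that the online vertices draw orderings of their neighborhoods independently, and each takes its first unmatched neighbor. Let $U_i$ be the event that $i$ is unmatched just before $j$ arrives.
\begin{enumerate}
\item If $j$ is heavy, the events $U_i$ for $i\in N(j)$ are independent.
\item If $N(j)=\{u,v\}$, then $U_u$ and $U_v$ are independent or disjoint.
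\end{enumerate}
\end{lemma}
\begin{proof}
Let $G^-$ be the graph before $j$ arrives. Its components evolve independently. A heavy $j$ lies on no cycle, so its neighbors are in different components. This proves the first part.

For the second part, we may assume that $u$ and $v$ are connected in $G^-$. A path between them closes a cycle with $j$, so it has no heavy vertex. Hence $u$ and $v$ lie in one component $K$ of the graph obtained from $G^-$ by deleting the heavy vertices.

A heavy vertex $h$ of $G^-$ adjacent to $K$ has exactly one neighbor $z$ in $K$, and the edge $hz$ is a bridge. Give $h$ a bit that records whether all neighbors before $z$ in its ordering are matched when $h$ arrives. This bit depends only on the orderings on $h$'s side of the bridge, because that side is disconnected from $K$ until $h$ arrives. These sides are disjoint from each other and from $K$. Give each online vertex of degree $2$ in $K$ the bit that records its ordering. All these bits are independent, and they determine the evolution of $K$.

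When an offline vertex is matched to an online vertex of degree $2$, let it \emph{point} to the other neighbor of that online vertex. For each offline $z\in K$ we maintain a set $W_z$, initially $\{z\}$, with two properties.
\begin{itemize}
\item The event that $z$ is unmatched depends only on bits of online vertices whose neighbors in $K$ all lie in $W_z$.
\item On this event, following the pointers from any vertex of $W_z$ leads to $z$.
\end{itemize}
An arrival with a single neighbor in $K$ preserves both properties. At an arrival with neighborhood $\{z,z'\}$, replace both sets by $W_z\cup W_{z'}$. The properties are again preserved, because $z$ stays unmatched exactly when both vertices were unmatched and $z'$ is chosen.

If $W_u\cap W_v=\emptyset$, then $U_u$ and $U_v$ depend on disjoint sets of bits. Otherwise they cannot both occur. Indeed, unmatched vertices have no pointer, so the pointers from a common vertex would have to end at both $u$ and $v$.
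\end{proof}

\begin{claim}\label{cl:primal}
If the conclusions of Lemma~\ref{lem:indep} hold at every arrival, then at all times $i$ is unmatched with probability at most $q_i$. Hence the expected matching size is at least $P$.
\end{claim}
\begin{proof}
We use induction on the arrivals. Degree $1$ is immediate. If $N(j)=\{u,v\}$, each neighbor stays unmatched with probability $\Pr[U_u\cap U_v]/2\le q_uq_v/2=\ell_j$. If $j$ is heavy, then given $\pi$, neighbor $i$ stays unmatched with probability
\[
\Pr[U_i]\Bigl(1-\prod_{i'\text{ before }i}\bigl(1-\Pr[U_{i'}]\bigr)\Bigr)\le q_i-x_i^\pi .
\]
The expectation of the right side is at most $\min(q_i,\ell_j)$.
\end{proof}

\noindent\textbf{Updating the Dual variables.} Let $\varphi$ be a convex, nondecreasing, $1$-Lipschitz function on $[0,1]$ with $\varphi(0)=0$. Define
\[
\delta(q)=q-\varphi(q),\qquad a(q)=\delta(1)-\delta(q),\qquad
c_j=\sum_{i\in N(j)}\bigl(\varphi(q_i)-\varphi(\min(q_i,\ell_j))\bigr),
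\]
where $c_j$ uses the values just before $j$ arrives. All three are nonnegative, and $\delta$ is nondecreasing and $1$-Lipschitz. Telescoping gives
\begin{equation}\label{eq:split}
P=\sum_ia(q_i)+\sum_jc_j .
\end{equation}
Fix a set $S_j$ attaining the maximum in line 1.

\begin{lemma}\label{lem:step}
Every $i\in S_j$ has $q_i\ge\ell_j$ when $j$ arrives. Let $k=|S_j|$, and suppose that for some $\mu\ge0$,
\begin{equation}\label{eq:super}
k\varphi(q)\ge T_k(q)+(k-1)\bigl(\varphi(T_k(q))-\mu\bigr)\qquad\text{for all }q\in[0,1].
\end{equation}
Then $c_j\ge\delta(\ell_j)-(k-1)\mu$.
\end{lemma}
\begin{proof}
Write $S=S_j$ and $\ell=\ell_j$. For $i\in S$ we have $q(S)-k\ell=f(S)$ and $q(S\setminus i)-(k-1)\ell\le f(S\setminus i)\le f(S)$. Subtracting gives $q_i\ge\ell$.

Let $\bar q=q(S)/k$. By the AM--GM inequality, $f(S)\ge1-(1-\bar q)^k$, so $\ell\le T_k(\bar q)$. Convexity, \eqref{eq:super} and monotonicity now give
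\[
c_j\ge k\varphi(\bar q)-k\varphi(\ell)\ge\ell+(k-1)(\varphi(\ell)-\mu)-k\varphi(\ell)=\delta(\ell)-(k-1)\mu.\qedhere
\]
\end{proof}

\subsubsection{Bounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The lower bound is Theorem~\ref{thm:lbgirth}. For the upper bound take $\varphi=\psi_d$, so that $\delta(1)=\eta_d$ and~\eqref{eq:super} holds with $\mu=0$ for all $k\le d$. Set $\alpha_i=a(q_i)$, using the final values, and $\beta_j=\delta(\ell_j)$. By Lemma~\ref{lem:step} and~\eqref{eq:split}, the dual value is at most $P$. Every edge $(i,j)$ ends with $q_i\le\ell_j$, so $\alpha_i+\beta_j\ge\eta_d$. Claims~\ref{cl:duality} and~\ref{cl:primal} settle the case $g(G)=\infty$.

Now suppose only that $g(G)\ge g$. We may assume $g>10$. Put $\varepsilon=5/g$. We prune each neighborhood before passing it to Algorithm~\ref{alg}. Number the neighbors of $j$ so that $q_1\ge q_2\ge\cdots$. Let $\lambda_k$ be the value of line 1 for the neighborhood $\{1,\dots,k\}$, with $\lambda_0=0$. Keep the first $k$ neighbors, where $k$ is the largest index with $q_k\ge\lambda_k+\varepsilon$, or $k=0$ if there is none. Thus $\ell_j=\lambda_k$.

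Suppose that neighbor $k+1$ exists. Then $q_{k+1}<\lambda_{k+1}+\varepsilon$. If $\lambda_{k+1}>\lambda_k$, a maximizing set for $\lambda_{k+1}$ contains $k+1$ and has some size $s\ge2$. In that case $s\lambda_{k+1}\le(s-1)\lambda_k+q_{k+1}$, which gives $\lambda_{k+1}<\lambda_k+\varepsilon$. In either case, every discarded neighbor has $q_i\le\ell_j+2\varepsilon$. So the dual solution above satisfies $\alpha_i+\beta_j\ge\eta_d-2\varepsilon$ on all edges of $G$.

It remains to check the hypothesis of Claim~\ref{cl:primal} in the pruned graph. Call $j'$ a \emph{predecessor} of $j$ if it is the most recent earlier vertex to keep some particular neighbor kept by $j$. That neighbor has value $\ell_{j'}$ when $j$ arrives, so $\ell_{j'}\ge\ell_j+\varepsilon$. Let $H$ consist of $j$, all online vertices reached from $j$ by repeatedly taking predecessors, and their kept edges. The states of the kept neighbors of $j$ are determined by running the process on $H$ alone.

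Chains of predecessors have at most $1/\varepsilon$ steps, so every online vertex of $H$ is within distance $2/\varepsilon$ of $j$. Take a breadth-first tree of $H$ rooted at $j$. Any edge on a cycle of $H$ lies on a fundamental cycle of this tree, and such a cycle has length at most $4/\varepsilon+2<g$. Hence $g(H)=\infty$, and Lemma~\ref{lem:indep} applies to $H$.
\end{proof}

\subsubsection{Unbounded degree}

In this subsection $\mu=1/18$, and $\varphi$ is the piecewise linear function with the following nodes.
\[
\begin{array}{c|ccccc}
q&0&1/3&1/2&2/3&1\\\hline
\varphi(q)&0&0&1/27&1/12&13/54
\end{array}
\]
Its slopes are $0,\frac29,\frac5{18},\frac{17}{36}$, so it is convex. Note that $\delta(1)-\mu=\frac{41}{54}-\frac1{18}=\frac{19}{27}$.

\begin{lemma}\label{lem:phi}
This function satisfies~\eqref{eq:super} for every $k\ge1$.
\end{lemma}

We first deduce the theorem from the lemma.

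\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The lower bound is Theorem~\ref{thm:lbtree}. For the upper bound, define the \emph{deficit} of $j$ as $e_j=(\delta(\ell_j)-c_j)_+$. With $k=|S_j|$, we claim that
\begin{equation}\label{eq:deficit}
e_j\le(k-1)\min\{\mu,a(\ell_j)\}.
\end{equation}
Lemmas~\ref{lem:step} and~\ref{lem:phi} give $e_j\le(k-1)\mu$. This suffices if $\ell_j\le2/3$, because $a(2/3)=19/108>\mu$. If $\ell_j>2/3$, then $k\ge2$ and $f(S_j)\ge8/9$. Since $a(\ell_j)\ge\delta(q_i)-\delta(\ell_j)$ for each $i$, we get
\[
c_j+k\,a(\ell_j)\ge\sum_{i\in S_j}(q_i-\ell_j)=f(S_j)>\delta(1)=\delta(\ell_j)+a(\ell_j).
\]
This proves~\eqref{eq:deficit}.

Fix a maximum matching $M$. Start with $\alpha_i=a(q_i)$, using the final values, and $\beta_j=c_j$. By~\eqref{eq:split} the total is $P$. For each online vertex $j$ covered by $M$, we will move an amount $e_j$ from its neighbors to $\beta_j$.

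Call such a vertex $j$ \emph{late} if it has degree $2$ and its neighbor other than its $M$-partner is matched by $M$ to an earlier online vertex. The subgraph induced by $L$ and the covered online vertices that are not late is a forest. To see this, consider a cycle whose online vertices are all covered. They all have degree $2$, so $M$ matches the cycle perfectly. The last of them to arrive is then late.

Root each tree of this forest. An online vertex $j$ of the forest has at least $|S_j|-1$ children in $S_j$, and it takes $e_j$ from them in equal parts. Each offline vertex $i$ pays in this way at most once. By~\eqref{eq:deficit}, it pays at most $\mu$, and also at most the final value of $a(q_i)$.

A late vertex $j$ takes $e_j$ from its neighbor $v$ that is not its $M$-partner. Here $e_j\le\min(\mu,\ell_j)$, and $q_v\ge2\ell_j$ when $j$ arrives. So this arrival increases $a(q_v)$ by at least $\delta(2\ell_j)-\delta(\ell_j)$. That quantity equals $\ell_j$ if $\ell_j\le1/6$, and it is at least $\frac{19}{36}\ell_j>\mu$ otherwise. Thus the payment is covered by an increase that takes place after the $M$-partner of $v$ has arrived.

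After all transfers, the offline vertices not covered by $M$ still have $\alpha_i\ge0$, and all $\beta_j$ are nonnegative. For $(i,j)\in M$ we have $\alpha_i\ge a(\ell_j)-\mu$ and $\beta_j\ge\delta(\ell_j)$, so $\alpha_i+\beta_j\ge19/27$. Summing gives $P\ge\frac{19}{27}|M|$, and Claim~\ref{cl:primal} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
The right side of~\eqref{eq:super} is convex in $q$, and the left side is linear between nodes. So it suffices to check the nodes. The cases $q=0$ and $k=1$ are trivial. At $q=1/3$ we have $\varphi(T_k(q))=0$, and $T_k(q)\le(k-1)/18$ by~\eqref{eq:bonf}. The following cases are checked directly.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$q$&$k$&$T_k(q)$&$\varphi(T_k(q))$&$k\varphi(q)+(k-1)(\mu-\varphi(T_k(q)))$\\\midrule
$1/2$&$2$&$1/8$&$0$&$7/54$\\
$1/2$&$3$&$5/24$&$0$&$2/9$\\
$1/2$&$4$&$17/64$&$0$&$17/54$\\
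$1/2$&$5$&$49/160$&$0$&$11/27$\\
$2/3$&$2$&$2/9$&$0$&$2/9$\\
$1$&$2$&$1/2$&$1/27$&$1/2$\\\bottomrule
\end{tabular}
\end{center}
In each row the last entry is at least $T_k(q)$, as required.

For the other cases, write $T_k(q)=q-c/k$ with $c=1-(1-q)^k$. Suppose that $T_k(q)\in[q',q]$, and let $s$ be the slope of the chord of $\varphi$ over this interval. Then $\varphi(T_k(q))\le\varphi(q)-sc/k$, so~\eqref{eq:super} follows from
\[
sc+\frac{(1-s)c}{k}+\frac k{18}\ge\delta(q)+\mu .
\]
\begin{enumerate}
\item If $q=1/2$ and $k\ge6$, take $q'=1/3$. Then $s=2/9$ and $c\ge63/64$. The left side is at least $\frac7{32}+\frac13$, and the right side is $\frac{14}{27}$.
\item If $q=2/3$ and $k\ge3$, take $q'=1/3$. Then $s=1/4$ and $c\ge26/27$. The left side is at least $\frac{13}{54}+\frac1{18}(\frac{13}k+k)\ge\frac{13}{54}+\frac{29}{72}$, and the right side is $\frac{23}{36}$.
\item If $q=1$ and $k\ge3$, take $q'=2/3$. Then $s=17/36$ and $c=1$. The left side is $\frac1{36}(17+\frac{19}k+2k)\ge\frac{22}{27}$, and the right side is $\frac{22}{27}$.
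\end{enumerate}
The inequality holds in all three cases.
\end{proof}

\section{Comparison with Fractional Matching}\label{sec:frac}

This section proves Theorem~\ref{thm:sep}, which is the combination of Theorems~\ref{thm:strict}, \ref{thm:gaps} and~\ref{thm:close}.

\subsection{Lower Bound}

We change the ending of the phase construction. After $r$ phases, partition the remaining vertices at random into blocks of size $d$. In each block, repeat the following step $d$ times: present an online vertex adjacent to all unretired vertices of the block, and retire one of them uniformly at random. The graph has a perfect matching. Marks are updated as in Section~\ref{sec:lb}.

Suppose that a block has $s$ unretired vertices, of which $N\ge1$ are marked. Whatever the algorithm does, the next step is
\begin{equation}\label{eq:chain}
(s,N)\longmapsto(s-1,\ N-1-B),\qquad B\sim\mathrm{Bernoulli}\bigl((N-1)/s\bigr),
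\end{equation}
where $B$ indicates that the retired vertex is marked. Let $\Lambda(p)$ be the expected number of vertices of a block that retire marked, when the initial $N$ is binomial with parameters $d$ and $p$. Claim~\ref{cl:phases} gives
\begin{equation}\label{eq:blocks}
1-\cI(d)\ge\sigma_r+w_r\Lambda(p_r)/d .
\end{equation}

\begin{theorem}\label{thm:strict}
For every $d\ge3$ we have $\cI(d)<\eta_d<\cF(d)$.
\end{theorem}
\begin{proof}
Taking $r=d$ in~\eqref{eq:unroll} and~\eqref{eq:const} gives $\psi_d(1)\ge w_d+w_d\psi_d(p_d)>(1-1/d)^d$. This is the second inequality.

For the first, fix $d$ and let $p\to0$. From $\psi_d(x)\le x$ and~\eqref{eq:psi} we get $\psi_d(x)\le T_d(x)=O(x^2)$. Also $T_k(p)/k=(1-1/k)p^2/2+O(p^3)$, which for small $p$ is largest at $k=d$. Hence $\psi_d(p)\le T_d(p)/d+O(p^4)$.

The first vertex to retire from a block is marked with probability $T_d(p)$. The second is marked with probability at least $\Pr[N=3]\cdot\frac{d-2}d\cdot\frac1{d-1}=\Omega(p^3)$. So $\Lambda(p)/d>\psi_d(p)$ for all small $p>0$. Apply~\eqref{eq:blocks} to an optimal sequence with $r$ large, and compare with the equality case of~\eqref{eq:unroll}.
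\end{proof}

\begin{theorem}\label{thm:gaps}
As $d\to\infty$, we have $\cF(d)-\eta_d=\Omega(d^{-5/3})$ and $\cF(d)-\cI(d)\ge(3\ln(3/2)-1-o(1))/(2ed)$.
\end{theorem}
\begin{proof}
Both parts start with $r\le d$ phases of degree $d$. Write $q=1-r/d$.

By~\eqref{eq:unroll}, \eqref{eq:const} and~\eqref{eq:bonf}, for every $k\le d$,
\[
\psi_d(1)\ge w_r\Bigl(1-q+\frac{T_k(q)}k\Bigr)\ge w_r\Bigl(1-q+\frac{q^2}2-\frac{q^2}{2k}-\frac{kq^3}6\Bigr).
\]
On the other hand, $1-\cF(d)=w_r(1-1/d)^{dq}\le w_r(1-q+\frac{q^2}2-\frac q{2d})$. Choose $k=\lceil d^{1/3}\rceil$ and $q=\lfloor d^{1/3}/2\rfloor/d$. Subtracting gives $\cF(d)-\eta_d\ge w_r(\frac5{48}-o(1))d^{-5/3}$. Since $w_r\ge1/4$, the first part follows.

For the second part, take $r=\lfloor d(1-\ln(3/2))\rfloor$. Then $q\to\ln(3/2)\in(0.4,0.5)$, and $p_r-q$ is exponentially small in $d$. Let $s^*$ be the value of $s$ when the chain~\eqref{eq:chain} first has $N=0$. Until then, $N-s$ plus the number of vertices retired marked is constant. So $\Lambda(p_r)=dp_r-d+\E s^*$, and~\eqref{eq:const} and~\eqref{eq:blocks} give
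\[
1-\cI(d)\ge w_r\,\E s^*/d .
\]

To estimate $\E s^*$, put $x=N/s$ and
\[
W(s,N)=se^{-x}+\chi(x),\qquad\chi(x)=e^{-x}\Bigl(1+\frac{x(1+x)}2\Bigr).
\]
In one step of~\eqref{eq:chain}, $x$ moves by $O(1/s)$. Its new value $x'$ has mean $x-1/s$ and variance $x(1-x)/s^2+O(s^{-3})$. Taylor's theorem gives
\begin{align*}
(s-1)\,\E e^{-x'}&=se^{-x}-\frac{e^{-x}(1-x+x^2)}{2s}+O(s^{-2}),\\
\E\chi(x')&=\chi(x)+\frac{e^{-x}(1-x+x^2)}{2s}+O(s^{-2}).
\end{align*}
So the drift of $W$ is $O(s^{-2})$. Except with exponentially small probability, the initial $N$ is at most $d/2$. In that case $s^*\ge d/2$, and the total drift is $O(1/d)$. Since $W(s,0)=s+1$,
\[
\E s^*=\E W(d,N)-1+o(1)=e^{-q}(d+1+q)-1+o(1).
\]
The last step uses that the initial $N/d$ has mean $p_r$ and variance $p_r(1-p_r)/d$. Finally, $w_r=e^{q-1}(1-\frac{1-q}{2d}+O(d^{-2}))$, so
\[
1-\cI(d)\ge\frac1e+\frac{1+3q-2e^q-o(1)}{2ed}=\frac1e+\frac{3\ln(3/2)-2-o(1)}{2ed}.
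\]
Subtract $1-\cF(d)=\frac1e-\frac1{2ed}+O(d^{-2})$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:close}
We have $\eta_d\ge\cF(d)-O(d^{-5/3})$.
\end{theorem}

In this subsection we abbreviate $T=T_k(q)$, $u=(1-q)^k$ and $x=\min(q,1/k)$.

\begin{claim}\label{cl:gamma}
There is an absolute constant $c\in(0,1)$ such that, for all $k\ge2$ and $q\in[0,1]$,
\[
\Gamma(q):=ke^{-q}-(k-1)e^{-T}-u\ge c\,(x^2+k^2x^3).
\]
\end{claim}
\begin{proof}
Let $v=(1-q)^{k-1}$. Using $T'=1-v$ and $1-u=k(q-T)$, we compute
\[
\Gamma'+(1-v)\Gamma=v\bigl(q+kT+k(1-q-e^{-q})\bigr)\ge v\bigl(q+k(T-q^2/2)\bigr).
\]
The right side is nonnegative, since $T\ge T_2(q)=q^2/2$. For $q\le1/k$ we have $v\ge1/e$, and $T\ge(k-1)q^2/3$ by~\eqref{eq:bonf}. In this range the right side is therefore at least $(q+k^2q^2)/(18e)$; for $k=2$ the term $q$ alone gives this. Now integrate from $\Gamma(0)=0$. The integrating factor lies between $1$ and $e$, so the claim follows.
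\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Let $d$ be large. Put $b=1/(2d)$, $q_0=(cd)^{-2/3}$ and $Y(q)=\exp(-q-b(q-q_0)_+)$. We show that for all $q$ and all $k\le d$,
\begin{equation}\label{eq:Y}
kY(q)-(k-1)Y(T)\ge u .
\end{equation}
This is the condition of Lemma~\ref{lem:psi} for $h(q)=q-1+Y(q)$. It therefore gives $\psi_d(1)\le Y(1)=(1-1/d)^d+O(d^{-5/3})$, as required.

For $k=1$, inequality~\eqref{eq:Y} follows from $1-q\le e^{-q-q^2/2}$ and $q_0\ge2b$. For $k\ge2$ and $q\le q_0$, it says that $\Gamma(q)\ge0$. So let $k\ge2$ and $q>q_0$. In both of the following cases we use $Y(T)\le Y(q)e^{(1+b)(q-T)}$.

\medskip\noindent\textbf{Case 1: $k\le cd/2$.} We have $(k-1)(e^{b(q-T)}-1)\le2b(1-u)$. So the left side of~\eqref{eq:Y} is at least
\[
e^{-b(q-q_0)}\bigl(\Gamma(q)+u-2b(1-u)\bigr),
\]
and it suffices to show $\Gamma(q)\ge2b(1-u+qu)$. As $1-u\le kx$ and $qu\le x$, it is enough that $\Gamma(q)\ge2kx/d$. If $x=q$, Claim~\ref{cl:gamma} and AM--GM give $\Gamma(q)\ge2ckq^{5/2}\ge2kq/d$. If $x=1/k$, the claim gives $\Gamma(q)\ge c/k\ge2/d$.

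\medskip\noindent\textbf{Case 2: $cd/2<k\le d$.} Here $u\le e^{-kq_0}=\exp(-\Omega(d^{1/3}))$. Also $q-T\le1/k$ and $(1-1/k)e^{(1+b)/k}\le e^{-1/(3k^3)}$. So the left side of~\eqref{eq:Y} is at least $kY(q)(1-e^{-1/(3k^3)})=\Omega(d^{-2})$, which exceeds $u$.
\end{proof}

\section{Conclusion}

The constant $\eta$ is the first member of a sequence $\eta_d$ of optimal ratios for graphs without short cycles through heavy vertices. One algorithm is optimal both for online degree $2$ and for forests.

The value of $\cI(d)$ on arbitrary graphs remains open for $d\ge3$. By Theorem~\ref{thm:sep}, it is affected at order $1/d$ by the correlations that short cycles create. We do not claim that the constant $3\ln(3/2)-1$ is optimal. It would be interesting to know whether $d\,(\cF(d)-\cI(d))$ converges, and whether $19/27$ is still attainable on forests with vertex weights.

\end{document}
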